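\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}
\title[Matricial R-transform and alternating words]
{Matricial R-transform and alternating words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lenczewski's linearization formula for the {\it matricial R-transform}
of a sum of strongly matricially free random variables. We expand one resolvent in a geometric series
and group equal neighboring letters. The equation defining the scalar R-transforms says that every
group is centered, and so only the constant term contributes. No Fock space, Toeplitz operators or
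approximation are needed. The proof applies to all finite arrays and also to (weak) matricial freeness.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give an elementary proof of the main result of Lenczewski [6], which solves the
addition problem for strongly matricially free random variables.

In free probability, the addition problem was solved by Voiculescu [9], whose R-transform satisfies
\begin{equation}\tag{1.1}
R_{\mu_1\boxplus\,\mu_2}=R_{\mu_1}+R_{\mu_2}
\end{equation}
and thus does for free variables what the logarithm of the Fourier transform does for independent ones.
{\it Strong matricial freeness}, introduced in [5], is a common generalization of free, boolean and
monotone independence. It concerns an array of subalgebras $(\mathcal{A}_{i,j})$, each with its own
unit $1_{i,j}$ and its own state $\varphi_{i,j}$. Let $a_{i,j}\in\mathcal{A}_{i,j}$ have the R-transform
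$R_{i,j}$ in the state $\varphi_{i,j}$ and let $A=\sum_{i,j}a_{i,j}$. The counterpart of (1.1), given by
[6, Theorem 5.1], says that the series
\begin{equation}\tag{1.2}
\mathcal{R}_{A}(z)=\sum_{i,j}R_{i,j}(z)1_{i,j}
\end{equation}
is an operatorial R-transform of $A$ in the distinguished state $\varphi$, which means that
\begin{equation}\tag{1.3}
\varphi\left(\left(\frac{1}{z}+\mathcal{R}_{A}(z)-A\right)^{-1}\right)=z
\end{equation}
for small $z\neq 0$.

The only earlier proof known to us is that of [6]. It follows the Fock space method of Voiculescu [9]
and Haagerup [3], which has also been adapted to operator-valued freeness [1] and to conditional
freeness [7]. First, one constructs the strongly matricially free Fock space and Toeplitz operators
with prescribed polynomial R-transforms. Next, one checks (1.3) for these operators and converts it into a
sequence of moment identities. Finally, one transfers these identities to arbitrary variables, using
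truncated R-transforms and the fact that mixed moments are determined by marginal distributions.

All these steps can be avoided. In terms of the elements
$$
t_{i,j}=z\left(a_{i,j}-R_{i,j}(z)1_{i,j}\right)\in\mathcal{A}_{i,j},
$$
equation (1.3) reads $\varphi((1-\sum_{i,j}t_{i,j})^{-1})=1$. The inverse is the sum of all words in the
$t_{i,j}$. After grouping equal neighboring letters, it becomes $1$ plus the sum of all alternating
words in the elements $x_{i,j}=t_{i,j}+t_{i,j}^{2}+\ldots$. The definition of $R_{i,j}$ says precisely
that $\varphi_{i,j}(x_{i,j})=0$, and therefore $\varphi$ vanishes on each of these words.

The method is not new for free random variables. The regrouping is the classical correspondence between
arbitrary words and Smirnov words [2, Chapter III]. The proof of (1.1) by means of centered
resolvents goes back to the Banach algebra approach of Haagerup [3], and the expansion of the
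resolvent of a free sum in alternating products was used by Lehner [4] (see also [8, Section 2.5]).
Our contribution is the observation that this method does not require the units to be identified.
If each variable is inverted in its own algebra, the internal units are absorbed into the centered
elements, and what comes out is exactly (1.2).

The paper is organized as follows. In Section 2, we recall the definition of strong matricial freeness.
Section 3 contains two lemmas on resolvents. In Section 4, we deduce the linearization formula and
record some extensions. We follow the numbering of the arXiv version of [6], which treats
two-dimensional arrays and announces the result in any finite dimension. The separate question of
uniqueness, studied in [6, Section 6], is not considered here.

\section{Strong matricial freeness}
We use the setting of [5,6]. Let $\mathcal{A}$ be a unital $C^{*}$-algebra with unit $1$ and a state
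$\varphi$, and let $(\mathcal{A}_{i,j})$ be an array, not necessarily square, of $C^{*}$-subalgebras of
$\mathcal{A}$. Each $\mathcal{A}_{i,j}$ has a unit $1_{i,j}$, called {\it internal}, which may differ
from $1$. The $C^{*}$-algebra $\mathcal{I}$ generated by $1$ and the internal units is assumed to be
commutative. The array of states is given by $\varphi_{j,j}=\varphi$ and $\varphi_{i,j}=\varphi_{j}$ for
$i\neq j$, where the {\it conjugate states} are of the form
$$
\varphi_{j}(a)=\varphi(b_{j}^{*}ab_{j}),\qquad
b_{j}\in\mathcal{A}_{j,j}\cap{\rm Ker}\,\varphi,\qquad \varphi(b_{j}^{*}b_{j})=1.
$$

We often denote a pair $(i,j)$ by a single letter $\alpha$. The notation
$\alpha_1\neq\ldots\neq\alpha_n$ means that neighboring indices are different. We write
$\mathcal{A}_{\alpha}^{0}=\mathcal{A}_{\alpha}\cap{\rm Ker}\,\varphi_{\alpha}$, and we denote by $\Gamma$
the set of all tuples $((i_1,i_2),(i_2,i_3),\ldots,(i_n,i_{n+1}))$ with $i_1\neq\ldots\neq i_n$.

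\begin{Definition}
{\rm The array $(\mathcal{A}_{i,j})$ is {\it strongly matricially free} with respect to
$(\varphi_{i,j})$ if
\begin{equation}\tag{2.1}
\varphi(y_1\ldots y_n)=0\quad{\rm whenever}\quad y_k\in\mathcal{A}_{\alpha_k}^{0}\;\;{\rm and}\;\;
\alpha_1\neq\ldots\neq\alpha_n,
\end{equation}
and the internal units satisfy the following conditions for every $a\in\mathcal{A}$:
\begin{enumerate}
\item[(a)] $\varphi(u_1au_2)=\varphi(u_1)\varphi(a)\varphi(u_2)$ for $u_1,u_2\in\mathcal{I}$,
\item[(b)] $\varphi(1_{i,j})=\delta_{i,j}$,
\item[(c)] if $\alpha_1\neq\ldots\neq\alpha_n$ and $y_k\in\mathcal{A}_{\alpha_k}^{0}$ for $1<k\leq n$,
then $\varphi(a1_{\alpha_1}y_2\ldots y_n)$ equals $\varphi(ay_2\ldots y_n)$ when
$(\alpha_1,\ldots,\alpha_n)\in\Gamma$, and equals zero otherwise.
\end{enumerate}
Variables $a_{i,j}\in\mathcal{A}_{i,j}$ are then also called strongly matricially free.}
\end{Definition}

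Apart from (2.1), we shall only need the normalization
\begin{equation}\tag{2.2}
\varphi_{\alpha}(1_{\alpha})=1\quad{\rm for\;every}\;\alpha.
\end{equation}
For diagonal pairs, this is (b). For $i\neq j$, we have $((i,j),(j,j))\in\Gamma$, and so (c) gives
$\varphi(b_j^{*}1_{i,j}b_j)=\varphi(b_j^{*}b_j)=1$.

\begin{Remark}
{\rm It does not matter whether the subalgebras are assumed to be closed, since (2.1) passes to
closures. Indeed, if $y_m\in\mathcal{A}_{\alpha}$ converge to $y$ and $\varphi_{\alpha}(y)=0$, then the
elements $y_m-\varphi_{\alpha}(y_m)1_{\alpha}$ belong to $\mathcal{A}_{\alpha}^{0}$ and also converge
to $y$.}
\end{Remark}

\section{Resolvents}
From now on, $J$ is a finite set of pairs and $a_{\alpha}\in\mathcal{A}_{\alpha}$ for $\alpha\in J$.
All indices in the sums below run over $J$. We begin with the regrouping of the geometric series.

\begin{Lemma}
Let $t_{\alpha}\in\mathcal{A}$ satisfy $\sum_{\alpha}\|t_{\alpha}\|<1$ and let
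$x_{\alpha}=\sum_{k\geq 1}t_{\alpha}^{k}$. Then
\begin{equation}\tag{3.1}
\Big(1-\sum_{\alpha}t_{\alpha}\Big)^{-1}
=1+\sum_{n=1}^{\infty}\;\sum_{\alpha_1\neq\ldots\neq\alpha_n}x_{\alpha_1}\ldots x_{\alpha_n},
\end{equation}
where the series converges absolutely.
\end{Lemma}
{\it Proof.}
The left-hand side is $1$ plus the sum of the products $t_{\beta_1}\ldots t_{\beta_m}$ over all nonempty
words $\beta_1\ldots\beta_m$ in the alphabet $J$. The norms of these products add up to at most
$\sum_{m\geq 1}(\sum_{\alpha}\|t_{\alpha}\|)^{m}<\infty$, so we may group them as we wish. Each nonempty
word can be written in exactly one way as $\alpha_1^{k_1}\ldots\alpha_n^{k_n}$, where
$\alpha_1\neq\ldots\neq\alpha_n$ and $k_1,\ldots,k_n\geq 1$. Summing first over $k_1,\ldots,k_n$, we
obtain (3.1).
\hfill $\blacksquare$\\

Recall that the Cauchy transform of $a_{\alpha}$ in the state $\varphi_{\alpha}$ is
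$$
G_{\alpha}(\zeta)=\frac{1}{\zeta}+\sum_{n=1}^{\infty}
\frac{\varphi_{\alpha}(a_{\alpha}^{n})}{\zeta^{n+1}},\qquad |\zeta|>\|a_{\alpha}\|,
$$
and that its R-transform $R_{\alpha}$ is the function, analytic near zero, defined by the equation
\begin{equation}\tag{3.2}
G_{\alpha}\left(\frac{1}{z}+R_{\alpha}(z)\right)=z
\end{equation}
for small $z\neq 0$. Explicitly, $R_{\alpha}(z)=1/h(z)-1/z$, where $h$ is the local inverse of the
analytic map $w\mapsto G_{\alpha}(1/w)=w+O(w^2)$. Let us put
\begin{equation}\tag{3.3}
t_{\alpha}(z)=z\left(a_{\alpha}-R_{\alpha}(z)1_{\alpha}\right)\quad{\rm and}\quad
x_{\alpha}(z)=\sum_{k=1}^{\infty}t_{\alpha}(z)^{k}.
\end{equation}
Since $\|t_{\alpha}(z)\|\rightarrow 0$ as $z\rightarrow 0$, the series converges to an element of
$\mathcal{A}_{\alpha}$ for small $z$.

\begin{Lemma}
For sufficiently small $z\neq 0$, it holds that $\varphi_{\alpha}(x_{\alpha}(z))=0$.
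\end{Lemma}
{\it Proof.}
Let $\zeta=1/z+R_{\alpha}(z)$. For small $z\neq 0$, we have $\|t_{\alpha}(z)\|<1$,
$|\zeta|>\|a_{\alpha}\|$ and
$$
1_{\alpha}-t_{\alpha}(z)=z(\zeta 1_{\alpha}-a_{\alpha}).
$$
Inverting both sides in the algebra $\mathcal{A}_{\alpha}$, whose unit is $1_{\alpha}$, we get
$$
1_{\alpha}+x_{\alpha}(z)=\frac{1}{z}\left(\frac{1_{\alpha}}{\zeta}
+\sum_{n=1}^{\infty}\frac{a_{\alpha}^{n}}{\zeta^{n+1}}\right).
$$
Applying $\varphi_{\alpha}$ and using (2.2) and (3.2), we obtain
$1+\varphi_{\alpha}(x_{\alpha}(z))=G_{\alpha}(\zeta)/z=1$.
\hfill $\blacksquare$

\section{Matricial R-transform}
Let $A\in\mathcal{A}$. For invertible $b\in\mathcal{I}$ with $\|b^{-1}\|\,\|A\|<1$, the Cauchy transform
with operatorial argument is given by
$$
\mathcal{G}_{A}(b)=\sum_{n=0}^{\infty}\varphi\left(b^{-1}(Ab^{-1})^{n}\right)
=\varphi\left((b-A)^{-1}\right).
$$
The following notion is that of [6, Definition 5.1].

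\begin{Definition}
{\rm A power series $\mathcal{R}(z)$ with coefficients in $\mathcal{I}$, norm convergent near zero, is an
{\it operatorial R-transform} of the $\varphi$-distribution of $A$ if
$\mathcal{G}_{A}(1/z+\mathcal{R}(z))=z$ for all sufficiently small $z\neq 0$.}
\end{Definition}

We can now prove the linearization formula. For $J\subseteq\{1,2\}\times\{1,2\}$, the statement below is
[6, Theorem 5.1]. The variables need not be self-adjoint.

\begin{Theorem}
Let $(a_{i,j})_{(i,j)\in J}$ be a finite array of elements of a unital $C^{*}$-algebra, strongly
matricially free with respect to $(\varphi_{i,j})$, and let $R_{i,j}$ be the R-transform of $a_{i,j}$ in
the state $\varphi_{i,j}$. Then
\begin{equation}\tag{4.1}
\mathcal{R}_{A}(z)=\sum_{i,j}R_{i,j}(z)1_{i,j}
\end{equation}
is an operatorial R-transform of the $\varphi$-distribution of $A=\sum_{i,j}a_{i,j}$.
\end{Theorem}
{\it Proof.}
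Since $J$ is finite, (4.1) is a power series with coefficients in $\mathcal{I}$ which converges in norm
near zero. For small $z\neq 0$, the element $b=1/z+\mathcal{R}_{A}(z)$ has the inverse
$z(1+z\mathcal{R}_{A}(z))^{-1}$, of norm $O(|z|)$, and so $\mathcal{G}_{A}(b)$ is defined. Moreover, the
elements (3.3) satisfy $\sum_{\alpha}\|t_{\alpha}(z)\|<1$ and
$$
z(b-A)=1-\sum_{\alpha}t_{\alpha}(z).
$$
By Lemma 3.1 and the continuity of $\varphi$,
$$
\mathcal{G}_{A}(b)=z+z\sum_{n=1}^{\infty}\;\sum_{\alpha_1\neq\ldots\neq\alpha_n}
\varphi\left(x_{\alpha_1}(z)\ldots x_{\alpha_n}(z)\right).
$$
By Lemma 3.2, each $x_{\alpha}(z)$ belongs to $\mathcal{A}_{\alpha}^{0}$. Hence every term of the double
sum vanishes by (2.1), and $\mathcal{G}_{A}(b)=z$.
\hfill $\blacksquare$\\

Conditions (a)--(c) entered only through (2.2). We did not use the involution, the positivity of the
states, the commutativity of $\mathcal{I}$ or the fact that the indices are pairs. Therefore, we have
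also proved the following statement.

\begin{Corollary}
Let $\mathcal{A}$ be a unital complex Banach algebra and let $(\mathcal{A}_{\alpha})$ be a finite family
of closed subalgebras with internal units $1_{\alpha}$. Let $\varphi$ and $\varphi_{\alpha}$ be bounded
linear functionals on $\mathcal{A}$ such that $\varphi(1)=1$ and {\rm (2.1)--(2.2)} hold. Then, for any
$a_{\alpha}\in\mathcal{A}_{\alpha}$ and all sufficiently small $z\neq 0$,
\begin{equation}\tag{4.2}
\varphi\left(\Big(\frac{1}{z}+\sum_{\alpha}R_{\alpha}(z)1_{\alpha}
-\sum_{\alpha}a_{\alpha}\Big)^{-1}\right)=z,
\end{equation}
where $R_{\alpha}$ is the R-transform of $a_{\alpha}$ with respect to $\varphi_{\alpha}$.
\end{Corollary}

Let us distinguish three cases.
\begin{enumerate}
\item
If $1_{\alpha}=1$ and $\varphi_{\alpha}=\varphi$ for all $\alpha$, then (2.1) is freeness and (4.2) gives
Voiculescu's formula (1.1), which was not used above. In this case, the proof reduces to the known
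argument mentioned in the Introduction.
\item
The definition of (weak) {\it matricial freeness} [5, Section 4] differs from the strong one only in
that $\Gamma$ is replaced by a larger set in condition (c). It retains (2.1) and (2.2). Thus Theorem 4.1
also holds for matricially free random variables, a case which was left aside in [6].
\item
In the setting of Theorem 4.1, the conjugate state $\varphi_{j}$ satisfies (2.1) for words in which the
index $(j,j)$ does not occur, since $b_j^{*}y_1\ldots y_nb_j$ is then again an alternating product of
centered elements. Thus (4.2) holds with $\varphi_j$ in place of $\varphi$ if the pair $(j,j)$ is omitted
from both sums.
\end{enumerate}

\end{document}
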